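\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\ZFC}{\textit{ZFC}}
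\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\lh}{lh}

\title{Does a monotone choice of local bases give a point-countable base?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A point-countable base allows one to choose, monotonically in $A$, a small
family of open sets containing a local base at each point of the closure of
$A$. Two abstract forms of such a choice are the condition \emph{open (G)} of
Collins and Roscoe and Tkachuk's weaker \emph{strong monotone monolithicity}.
We ask whether they imply the existence of a point-countable base, for
arbitrary spaces and for monotonically normal ones.

We settle three of these four questions in \ZFC. Our main theorem is that
every monotonically normal space with open (G) has a point-countable base,
which extends a theorem of Gruenhage on generalized ordered spaces. Strong
monotone monolithicity is not enough, even for monotonically normal spaces or
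for Moore spaces, and this answers a question of Tkachuk. The fourth question,
the point-countable base problem for arbitrary spaces, is not solved here. We
reduce it to a statement about single closed sets.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{MSC codes: Primary 54D70; Secondary 54D15, 54E20, 54E30.}
\footnotetext{Key words: point-countable base, open (G), Collins--Roscoe
property, monotonically normal, strongly monotonically monolithic.}}

\section{Introduction}

We begin with the terminology needed to state the problems.

\begin{notation}
All spaces are $T_1$. The closure and the interior of $A$ are denoted by
$\overline A$ and $\Int A$. An indexed family $(G_i)_{i\in I}$ is
\emph{point-countable} if $\{i: x\in G_i\}$ is countable for every point $x$.
For a transfinite sequence $s$ we write $\lh(s)$ for its length. The longest
common initial segment of $s$ and $t$ is $s\wedge t$, and their concatenation
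is $s\cat t$.
\end{notation}

\begin{definition}
A space $X$ \emph{satisfies (G)} if there are countable families $\cW(y)$
$(y\in X)$ of subsets of $X$ containing $y$ with the following property.
Whenever $U$ is open and $x\in U$, there is an open set $V(x,U)$ such that
$x\in V(x,U)\su U$ and
\[
y\in V(x,U)\ \Longrightarrow\ x\in W\su U \text{ for some } W\in\cW(y).
\]
If the members of the families $\cW(y)$ can be taken open, then $X$
\emph{satisfies open (G)}.
\end{definition}

\begin{definition}
A space $X$ is \emph{strongly monotonically monolithic} if a family $\cO(A)$
of open sets can be assigned to every $A\su X$ so that
\begin{enumerate}
\item $|\cO(A)|\le |A|+\om$, and $\cO(A)$ contains a local base of $X$ at
every point of $\overline A$,
\item $A\su A'$ implies $\cO(A)\su\cO(A')$,
\item $\cO(\bigcup_{\al<\de}A_\al)=\bigcup_{\al<\de}\cO(A_\al)$ for every
increasing sequence $(A_\al)_{\al<\de}$ of limit length.
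\end{enumerate}
\end{definition}

We always take $\cO(\emptyset)=\emptyset$. An induction on $|A|$ shows that
\begin{equation}\label{e:fin}
\cO(A)=\bigcup\{\cO(F): F\su A \text{ is finite}\}
\end{equation}
(compare \cite{G2}). Open (G) is the case in which singletons suffice, as it
allows us to put $\cO(A)=\bigcup_{y\in A}\cW(y)$. Also, if $\cB$ is a
point-countable base, then $\cW(y)=\{B\in\cB: y\in B\}$ witnesses open (G).

\begin{definition}
A space is \emph{monotonically normal} if for every open $U$ and $x\in U$ one
can choose an open set $H(x,U)$ with $x\in H(x,U)\su U$ so that
\begin{equation}\label{e:mn}
H(x,U)\cap H(x',U')\ne\emptyset\ \Longrightarrow\ x\in U' \text{ or } x'\in U.
\end{equation}
\end{definition}

This is one of the standard equivalent definitions \cite{Bo,HLZ}. The class
contains all stratifiable spaces and all generalized ordered spaces, that is,
subspaces of linearly ordered spaces. We are interested in reversing the
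implications above.

\begin{question}\label{q:main}
Suppose that $X$ satisfies open (G), or only that it is strongly monotonically
monolithic. Does $X$ have a point-countable base? Does it have one if it is
also monotonically normal?
\end{question}

\begin{remark}
\mbox{}\par
\begin{enumerate}
\item
Conditions (G) and open (G) come from the metrization theory of Collins and
Roscoe \cite{CR}, see also \cite{CRRR}. The version of Question \ref{q:main}
for open (G) and arbitrary spaces is known as the \emph{point-countable base
problem}, and is the subject of the chapter \cite{CRR} of \emph{Open Problems
in Topology}. The answer is positive for spaces of density at most $\om_1$ and
for semi-stratifiable spaces \cite{CRR,MRRC}. The earlier result closest to
ours is due to Gruenhage \cite{G1}, who gave a positive answer for generalized
ordered spaces.

\item
Strongly monotonically monolithic spaces were introduced by Tkachuk \cite{Tk}
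in the study of $D$-spaces, and he asked whether they all have a
point-countable base. A consistent counterexample can be extracted from older
work. Indeed, a first countable space is strongly monotonically monolithic if
it has a weakly uniform base, that is, a base in which any two distinct points
lie in only finitely many common members. Davis, Reed and Wage \cite{DRW}
constructed such a space without a point-countable base from Martin's Axiom
and $2^\om>\om_2$. Our examples need no additional axioms.
\end{enumerate}
\end{remark}

Section \ref{s:neg} contains two counterexamples to Tkachuk's question, the
first of them monotonically normal. In Section \ref{s:pos} we solve the
point-countable base problem for monotonically normal spaces. In Section
\ref{s:conc} we isolate what is missing in the general case, and list some
problems.

\section{Local bases from pairs of points}\label{s:neg}

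In both examples of this section the sets $F$ in \eqref{e:fin} can be taken to
have at most two elements. We use the following observation. Let $X$ be first
countable, and suppose that a countable family $\cO(p,q)$ of open sets is
given for any two distinct points $p,q$. Suppose also that for all $A\su X$
and $x\in\overline A\sm A$
\begin{equation}\label{e:pairs}
\bigcup\{\cO(p,q): p,q\in A,\ p\ne q\} \text{ contains a local base at } x.
\end{equation}
Then $X$ is strongly monotonically monolithic. To obtain $\cO(A)$, add to the
union in \eqref{e:pairs} a fixed countable local base at each point of $A$.

\begin{theorem}\label{t:tree}
There is a zero-dimensional, monotonically normal, strongly monotonically
monolithic space without a point-countable base.
\end{theorem}

\begin{proof}
Call a transfinite sequence of zeros and ones \emph{terminal} if its length is
a limit ordinal and it is eventually zero. Let $T$ be the tree of those
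sequences of length at most $\om_1$ that have no terminal proper initial
segment. Let $X$ be the set of maximal elements of $T$. Thus $X$ consists of
the members of $T$ of length $\om_1$ and the terminal members of $T$ of
countable length. For $s\in T\sm X$ set $[s]=\{x\in X: s\su x\}$. As a base of
$X$ we take these sets together with the singletons of the points of length
$\om_1$.

Distinct points of $X$ are incomparable sequences. Hence $X$ is $T_1$ and the
basic sets are closed. Any two basic sets are disjoint or nested, so
\eqref{e:mn} holds if $H(x,U)$ is any basic set containing $x$ and contained
in $U$. If $x$ has countable length, then the sets $[x\rest\al]$
$(\al<\lh(x))$ form a local base at $x$. Therefore $X$ is first countable.

Put $\cO(p,q)=\{[p\wedge q]\}$. To check \eqref{e:pairs}, let
$x\in\overline A\sm A$. Then $x$ has countable length. Given $\al<\lh(x)$,
pick $p\in A\cap[x\rest\al]$ and let $\be=\lh(p\wedge x)$, so that
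$\al\le\be<\lh(x)$. Next pick $q\in A\cap[x\rest(\be+1)]$. Then
$p\wedge q=x\rest\be$, and so $x\in[p\wedge q]\su[x\rest\al]$.

Finally, let $\cB$ be any base of $X$. We define an increasing sequence
$s_\xi\in T\sm X$ $(\xi<\om_1)$, starting with the empty sequence. Given
$s_\xi$, let $x_\xi=s_\xi\cat 0^\om\in X$. Choose $B_\xi\in\cB$ and $n<\om$
such that
\[
x_\xi\in[s_\xi\cat 0^n]\su B_\xi\su[s_\xi],
\]
and put $s_{\xi+1}=s_\xi\cat 0^n\cat 1$. At a countable limit step take the
union. It has cofinally many ones, so it belongs to $T\sm X$. Now
$y=\bigcup_{\xi<\om_1}s_\xi$ is a point of $X$ that lies in every $B_\xi$.
These sets are distinct, because for $\xi<\zeta$ we have
$x_\xi\in B_\xi\sm[s_{\xi+1}]$ and $B_\zeta\su[s_{\xi+1}]$. Hence $\cB$ is not
point-countable.
\end{proof}

Branch spaces of trees are a familiar source of examples, see \cite{Ny}. What
matters for us is that this one satisfies \eqref{e:pairs}.

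A space is \emph{meta-Lindel\"of} if every open cover has a point-countable
open refinement. Even this consequence of a point-countable base can fail.

\begin{theorem}\label{t:moore}
There is a zero-dimensional, strongly monotonically monolithic Moore space
that is not meta-Lindel\"of.
\end{theorem}

\begin{proof}
Let $X=\om^{<\om_1}\cup(\om^{\om_1}\times\om)$. The points of
$\om^{\om_1}\times\om$ are isolated, and the basic neighbourhoods of
$t\in\om^{<\om_1}$ are
\[
U(t,n)=\{t\}\cup\{(y,k): t\su y,\ y(\lh(t))=k\ge n\}\qquad(n<\om).
\]
If $s$ and $t$ are incomparable, then $U(s,0)\cap U(t,0)=\emptyset$. If
$t\subsetneq s$, then every point $(y,k)$ of this intersection has
$k=s(\lh(t))$. In either case, for all large $n$ the set $U(s,n)$ misses
$U(t,0)$ and $U(t,n)$ misses $U(s,0)$. Moreover, $(y,k)\notin U(t,n)$ for
$n>k$. It follows that $X$ is $T_1$ and zero-dimensional. It also follows that
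the covers $\cU_n$, consisting of all the sets $U(t,n)$ and all singletons of
isolated points, form a development.

For $p=(y,k)$ and $q=(y',k')$ with $y\ne y'$ let
$\cO(p,q)=\{U(y\wedge y',n):n<\om\}$, and let $\cO(p,q)$ be empty for the
other pairs. If $t\in\overline A\sm A$, then $A\cap U(t,0)$ contains points
$(y,k)$ and $(y',k')$ with $k\ne k'$. For these $y\wedge y'=t$, which proves
\eqref{e:pairs}.

Consider an open refinement of $\cU_0$. For each $t$ choose a member $R_t$ of
it and $f(t)<\om$ with $U(t,f(t))\su R_t$. The sets $R_t$ are distinct, as no
member of $\cU_0$ contains two non-isolated points. Define $y\in\om^{\om_1}$
recursively by $y(\xi)=f(y\rest\xi)$. Some $k$ equals $y(\xi)$ for uncountably
many $\xi$, and $(y,k)\in R_{y\rest\xi}$ for all such $\xi$.
\end{proof}

\begin{remark}
Both spaces have cardinality $2^{\om_1}$, and the known argument for open (G)
shows that there is no example of density at most $\om_1$. Indeed, write a
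dense set as the union of a continuous increasing sequence of countable sets
$D_\al$ $(\al<\om_1)$ with $D_0=\emptyset$. Then the sets
$O\sm\overline{D_\al}$, where $O\in\cO(D_{\al+1})$, form a point-countable
base.
\end{remark}

\section{Local bases from single points}\label{s:pos}

We come to the main result. It shows that in a monotonically normal space the
open sets and the dependence on single points may even be supplied by two
unrelated assignments.

\begin{theorem}\label{t:main}
The following are equivalent for a monotonically normal space $X$.
\begin{enumerate}
\item $X$ has a point-countable base.
\item $X$ satisfies open (G).
\item $X$ satisfies (G) and is strongly monotonically monolithic.
\end{enumerate}
\end{theorem}

The proof takes four lemmas. Whenever (G) is assumed, $\cW$ and $V$ denote
witnesses for it. The first lemma is the known proof that (G) implies
hereditary meta-Lindel\"ofness \cite{MRRC}. The use of least indices goes back
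to Stone \cite{St}.

\begin{lemma}\label{l:least}
Let $X$ satisfy (G), and let $(U_i)_{i\in I}$ be open sets indexed by a
well-ordered set. For $x\in\bigcup_iU_i$ let $i(x)$ be the least $i$ with
$x\in U_i$. Then there is a point-countable family of open sets $G_i\su U_i$
such that $x\in G_{i(x)}$ for every such $x$.
\end{lemma}

\begin{proof}
Set $G_i=\bigcup\{V(x,U_i): i(x)=i\}$. If $y\in G_i$, then there are $x$ with
$i(x)=i$ and $W\in\cW(y)$ such that $x\in W\su U_i$. Hence $i$ is the least
index with $W\su U_i$. As $\cW(y)$ is countable, this leaves countably many
possibilities for $i$.
\end{proof}

The next lemma is the combinatorial heart of the proof. Suppose that each
point $y$ carries countably many ordinals, and that the points near $x$ carry
ordinals close to $\de$. These ordinals may vary with $y$. The lemma produces
ordinals close to $\de$ that are shared by whole neighbourhoods of $x$.

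\begin{lemma}\label{l:ord}
Let $X$ satisfy (G), let $\ka$ be an ordinal, and let $S(y)\su\ka$ be
countable for every $y\in X$. For $\ga,\be<\ka$ put
\[
N(\ga,\be)=\Int\{y: S(y)\cap(\ga,\be]\ne\emptyset\}.
\]
There is a point-countable family $(Q_\be)_{\be<\ka}$ of open sets with the
following property. If $x\in X$, $\de\le\ka$ is a limit ordinal and
\begin{equation}\label{e:hyp}
\text{for every } \ga<\de \text{ there is } \be<\de \text{ with }
x\in N(\ga,\be),
\end{equation}
then $\{\be<\de: x\in Q_\be\}$ is cofinal in $\de$.
\end{lemma}

\begin{proof}
For each $\ga$ apply Lemma \ref{l:least} to $(N(\ga,\be))_{\be<\ka}$, and call
the resulting sets $G(\ga,\be)$. Let $T(\al,\be)$ be the union of the sets
\[
G(\ga_0,\ga_1)\cap G(\ga_1,\ga_2)\cap\dots\cap G(\ga_{n-1},\ga_n)
\]
over all finite sequences $\al=\ga_0<\dots<\ga_n=\be$. We allow $n=0$, so that
$T(\al,\al)=X$. These sets are open. For a fixed $\al$ the family
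$(T(\al,\be))_{\be<\ka}$ is point-countable, since at a given point there are
only countably many choices for each step from $\ga_i$ to $\ga_{i+1}$.

For $W\su X$ and $\eta\le\eta'<\ka$ define
\[
\varphi(W,\eta,\eta')=\min\{\al: W\su T(\al,\be)\text{ for some }
\be\in[\eta,\eta']\}.
\]
The minimum exists, as $\al=\eta$ qualifies. Let $\Phi(y)$ be the countable
set of all values $\varphi(W,\eta,\eta')$ with $W\in\cW(y)$ and
$\eta\le\eta'$ in $S(y)$. Put
\[
E_\al=\Int\{y:\al\in\Phi(y)\},\qquad
Q_\be=\bigcup_{\al<\ka}\big(E_\al\cap T(\al,\be)\big).
\]
A point belongs to $E_\al$ for countably many $\al$, and for each of these it
belongs to $T(\al,\be)$ for countably many $\be$. So $(Q_\be)_{\be<\ka}$ is
point-countable.

Now let $x$ and $\de$ satisfy \eqref{e:hyp}, and let $\eps<\de$. For $\ga<\de$
denote by $u(\ga)$ the least $\be$ with $x\in N(\ga,\be)$. Then
$\ga<u(\ga)<\de$ and $x\in G(\ga,u(\ga))$. Let
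\[
\al=\min\{\al': x\in T(\al',\ga)\text{ for some }\ga\in[\eps,\de)\},
\]
which exists because $x\in T(\eps,\eps)$. Fix $\ga_0\in[\eps,\de)$ with
$x\in T(\al,\ga_0)$, and set $\ga_1=u(\ga_0)$ and $\ga_2=u(\ga_1)$. Since
$x\in G(\ga_0,\ga_1)$, we also have $x\in T(\al,\ga_1)$.

We claim that $x\in E_\al$. Take any point $y$ of the neighbourhood
\[
N(\ga_0,\ga_1)\cap N(\ga_1,\ga_2)\cap V\big(x,T(\al,\ga_1)\big)
\]
of $x$. There are $\eta,\eta'\in S(y)$ and $W\in\cW(y)$ such that
\[
\eps\le\ga_0<\eta\le\ga_1<\eta'\le\ga_2<\de
\quad\text{and}\quad x\in W\su T(\al,\ga_1).
\]
As $\ga_1\in[\eta,\eta']$, we get $\varphi(W,\eta,\eta')\le\al$. Conversely,
if $W\su T(\al',\be)$ with $\be\in[\eta,\eta']$, then $x\in T(\al',\be)$ and
$\be\in[\eps,\de)$, so $\al'\ge\al$. Thus
$\al=\varphi(W,\eta,\eta')\in\Phi(y)$, which proves the claim.

Therefore $x\in E_\al\cap T(\al,\ga_1)\su Q_{\ga_1}$, and $\eps<\ga_1<\de$.
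\end{proof}

\begin{definition}
A \emph{marking} of $X$ is a map $K$ assigning a countable set $K(x)\su X$ to
every $x\in X$ so that $\{x: w\in K(x)\}$ is open for every $w\in X$. We say
that $K$ \emph{reaches} $x$ if $x\in\overline{K(x)}$.
\end{definition}

Markings can be glued together. If $(P_i)_{i\in I}$ is a point-countable
family of open sets and each $K_i$ is a marking, then so is
\begin{equation}\label{e:glue}
x\mapsto\bigcup\{K_i(x): x\in P_i\}.
\end{equation}
For open (G), the following is essentially the criterion of \cite{CRR,MRRC} in
terms of dense, point-countable, pointed open covers.

\begin{lemma}\label{l:base}
If $X$ is strongly monotonically monolithic and some marking $K$ reaches every
point, then $X$ has a point-countable base.
\end{lemma}

\begin{proof}
Consider the open sets $O\cap\{x: F\su K(x)\}$, where $F\su X$ is finite and
$O\in\cO(F)$. They form a point-countable family, because each $K(x)$ has
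countably many finite subsets. Let $U$ be open and $x\in U$. As
$x\in\overline{K(x)}$, by \eqref{e:fin} there are a finite $F\su K(x)$ and
$O\in\cO(F)$ with $x\in O\su U$. So the family is a base.
\end{proof}

Monotone normality enters only in the last lemma. We cover the complement of a
closed set in the way that is customary in extension theorems \cite{Du,HLZ}.

\begin{lemma}\label{l:mark}
Let $X$ be a monotonically normal, strongly monotonically monolithic space
satisfying (G). Then some marking reaches every point of $X$.
\end{lemma}

\begin{proof}
By shrinking $V$ we may assume that $V(x,U)\su H(x,U)$ for all $x$ and $U$.
Call $D\su X$ \emph{saturated} if the following holds for all $B,U\in\cO(D)$:
if there is $z\in U$ with $B\su V(z,U)$, then there is such a $z$ in $D$.

The sets $\emptyset$ and $X$ are saturated, and by \eqref{e:fin} so is the
union of any chain of saturated sets. If $D$ is saturated and $A\su D$, then
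by adding witnesses from $D$ in $\om$ rounds we obtain a saturated set between
$A$ and $D$ of cardinality at most $|A|+\om$.

We show by induction on $|D|$ that for every saturated $D$ there is a marking
of $X$ that reaches all points of $\overline D$. The case $D=X$ is the lemma.
If $D$ is countable, the constant marking $K(x)=D$ works.

Let $|D|=\ka>\om$. By the above there is a continuous increasing sequence
$(D_\al)_{\al\le\ka}$ of saturated sets with $D_0=\emptyset$, $D_\ka=D$ and
$|D_\al|\le|\al|+\om$. Write $Z_\al=\overline{D_\al}$. If $W\su X$ meets
$Z_\al$ for some $\al<\ka$, let $h(W)$ be the least such $\al$, and set
\[
S(y)=\{h(W): W\in\cW(y) \text{ and } h(W) \text{ is defined}\}.
\]
Let $N(\ga,\be)$ and $Q_\be$ be given by Lemma \ref{l:ord} for these sets. For
$\al<\ka$ also put
\[
P_\al=\bigcup\{V(x,X\sm Z_\al): x\in Z_{\al+1}\sm Z_\al\}.
\]
If $y\in P_\al$, then some member of $\cW(y)$ meets $Z_{\al+1}$ and misses
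$Z_\al$, so $\al+1\in S(y)$. Hence $(P_\al)_{\al<\ka}$ is point-countable.

We need two kinds of markings. For $\al<\ka$ the inductive hypothesis gives a
marking $K_\al$ that reaches all points of $Z_{\al+1}$. For $\be<\ka$ we
well-order $X\sm Z_\be$ and apply Lemma \ref{l:least} to the sets
$H(w,X\sm Z_\be)$ $(w\in X\sm Z_\be)$. Let $L_\be(x)$ be the set of those $w$
for which the resulting set $G_w$ contains $x$. Then $L_\be$ is a marking, and
\begin{equation}\label{e:L}
x\notin Z_\be\ \Longrightarrow\ x\in H(w,X\sm Z_\be)\text{ for some }
w\in L_\be(x).
\end{equation}
By \eqref{e:glue},
\[
K(x)=\bigcup\{K_\al(x): x\in P_\al\}\ \cup\ \bigcup\{L_\be(x): x\in Q_\be\}
\]
defines a marking.

Fix $x\in\overline D$, and let $\de\le\ka$ be least with $x\in Z_\de$. Note
that $\de\ne0$. If $\de=\al+1$, then $x\in P_\al$ and $K_\al$ reaches $x$, so
$K$ does too. From now on let $\de$ be a limit ordinal.

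\medskip\noindent
\textit{Claim. For every open $U\ni x$ there are $\be<\de$, an open $U'\su U$
and $z\in U'\cap D_\be$ such that $x\in V(z,U')$.}

\medskip
Indeed, $\cO(D_\de)$ contains a local base at $x$. So we can choose
$U',B\in\cO(D_\de)$ with $x\in U'\su U$ and $x\in B\su V(x,U')$. By
\eqref{e:fin}, both sets belong to $\cO(D_\be)$ for some $\be<\de$. Since
$D_\be$ is saturated, there is $z\in U'\cap D_\be$ with $B\su V(z,U')$. As
$x\in B$, the Claim follows.

We use the Claim twice. First, let $\ga<\de$ and apply it to $U=X\sm Z_\ga$.
Every $y\in V(z,U')$ has some $W\in\cW(y)$ with $z\in W\su X\sm Z_\ga$, and
then $\ga<h(W)\le\be$. Thus $x\in V(z,U')\su N(\ga,\be)$. This verifies
\eqref{e:hyp}, so $x\in Q_{\be'}$ for cofinally many $\be'<\de$.

Second, let $U$ be an arbitrary open neighbourhood of $x$, and take $\be$,
$U'$ and $z$ from the Claim. Choose $\be'\in[\be,\de)$ with $x\in Q_{\be'}$.
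Since $x\notin Z_{\be'}$, by \eqref{e:L} there is $w\in L_{\be'}(x)\su K(x)$
such that
\[
x\in H(w,X\sm Z_{\be'})\cap H(z,U').
\]
But $z\in Z_{\be'}$, so \eqref{e:mn} forces $w\in U'\su U$. Hence $K(x)$ meets
every neighbourhood of $x$, that is, $K$ reaches $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We saw in the Introduction that the first condition implies the second and the
second implies the third. The third implies the first by Lemmas \ref{l:mark}
and \ref{l:base}.
\end{proof}

The next consequence needs no separation axiom beyond $T_1$.

\begin{corollary}
If $X$ satisfies open (G) with each $\cW(y)$ linearly ordered by inclusion,
then $X$ has a point-countable base.
\end{corollary}

\begin{proof}
Such a space is monotonically normal \cite{CRRR}. Indeed, let
$y\in V(x,U)\cap V(x',U')$, and take $W,W'\in\cW(y)$ with $x\in W\su U$ and
$x'\in W'\su U'$. One of $W$, $W'$ contains the other, so $x\in U'$ or
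$x'\in U$. Thus $H=V$ satisfies \eqref{e:mn}.
\end{proof}

\begin{remark}
Neither half of the third condition of Theorem \ref{t:main} can be omitted.
\begin{enumerate}
\item
Theorem \ref{t:tree} shows that (G) is needed. In particular, the space
constructed there does not satisfy (G).

\item
McAuley's bow-tie space (see \cite{Ce}) is first countable and stratifiable,
hence monotonically normal. It has a countable network, and the sets
$W\cup\{y\}$ with $W$ in this network witness (G). But it is separable and not
second countable, so it has no point-countable base.
\end{enumerate}
\end{remark}

\section{Concluding remarks and open problems}\label{s:conc}

Only a small part of monotone normality was used above, and that part is also
necessary for a point-countable base. Consider the following property of a
space $X$.
\begin{itemize}
\item[$(*)$]
There are open sets $H(z,U)$ with $z\in H(z,U)\su U$ such that for every
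closed $Z\su X$ there is a marking $L$ satisfying $L(x)\cap U\ne\emptyset$
whenever $U$ is open, $z\in Z\cap U$ and $x\in H(z,U)\sm Z$.
\end{itemize}
No coherence is required between the markings belonging to different closed
sets.

\begin{statement}\label{s:char}
A space has a point-countable base if and only if it is strongly monotonically
monolithic and satisfies (G) and $(*)$.
\end{statement}

\begin{proof}
Let $\cB$ be a point-countable base of nonempty sets. We only have to check
$(*)$. Choose $H(z,U)$ from $\cB$, fix a point $w_B$ in each $B\in\cB$, and
use $L(x)=\{w_B: x\in B\in\cB\}$ for every $Z$.

For the converse, repeat the proof of Lemma \ref{l:mark} with $H$ as in $(*)$,
and let $L_\be$ be the marking that $(*)$ provides for $Z_\be$. Only the last
paragraph changes. There $z\in Z_{\be'}\cap U'$ and
$x\in H(z,U')\sm Z_{\be'}$, so $L_{\be'}(x)$ meets $U'$ by $(*)$. Then apply
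Lemma \ref{l:base}.
\end{proof}

The examples of Section \ref{s:neg} are large. A Lindel\"of Hausdorff example
would have cardinality at most $2^\om$, so there is none under the Continuum
Hypothesis.

\begin{question}
Is it consistent that some regular Lindel\"of, strongly monotonically
monolithic space has no point-countable base?
\end{question}

In Theorem \ref{t:main} the single operator $H$ has to serve all the closed
sets $Z_\be$, because these sets are defined from it. For this reason the
proof does not apply to separation properties that treat one closed set at a
time.

\begin{question}
Does Theorem \ref{t:main} hold in \ZFC\ for hereditarily paracompact spaces?
\end{question}

By Statement \ref{s:char}, the remaining case of Question \ref{q:main} takes
the following form.

\begin{question}
Is it a theorem of \ZFC\ that open (G) implies $(*)$?
\end{question}

\end{document}
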